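\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cosoc}{cosoc}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\te}{\widetilde{e}}
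\newcommand{\tf}{\widetilde{f}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\idem}{\mathsf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\lf}[1]{{}^{\bullet}\!#1}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{Categorifying the tensor product of one-column Kirillov-Reshetikhin
crystals and a highest weight crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\B$ be a tensor product of Kirillov-Reshetikhin crystals $B^{r,1}$ in any
affine type, and let $\mu$ be a nonzero dominant weight of any level. We realize
the decomposition of $\B\otimes B(\mu)$ on simple modules of
Khovanov-Lauda-Rouquier (KLR) algebras. For a class of components that includes
all those of $B^{1,1}\otimes B(\mu)$ in nonexceptional type, each simple module
is the cosocle of the cyclotomic quotient of a module induced from its two
factors. This proves a conjecture of Kvinge and Vazirani. We also show that their
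construction does not extend to all perfect crystals. It fails for $B^{1,s}$ in
type $A^{(1)}_\ell$ whenever $\ell,s\ge 2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The cyclotomic KLR algebra $R^\Lambda$ categorifies the module $V(\Lambda)$
\cite{KK,Web}, and its simple modules are the nodes of the crystal $B(\Lambda)$
\cite{LV}. In affine type this crystal has a recursive structure. If $\B$ is a
perfect crystal with the same level as $\Lambda$, then
\begin{equation}\label{eq-perfect}
B(\Lambda)\simeq \B\otimes B(\mu)
\end{equation}
for another dominant weight $\mu$ of that level \cite{KMN}. Vazirani \cite{Vaz} in
type $A$, and Kvinge and Vazirani \cite{KV} in the nonexceptional types, explained
\eqref{eq-perfect} and its non-perfect variants in terms of modules when
$\B=B^{1,1}$ and both $\Lambda$ and $\mu$ are fundamental. To a simple
$R^\Lambda$-module $A$ they attach a path $p$ in $B^{1,1}$, a ``trivial'' module
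$T_p$, and a simple $R^\mu$-module $\Rc(A)$. The last of these is obtained from
$A$ by applying the left-handed crystal operators $\te^\vee_j$ along $p$. They
construct a surjection $\Ind T_p\boxtimes\Rc(A)\twoheadrightarrow A$ compatible
with the tensor product rule, and they conjecture that
\begin{equation}\label{eq-conj}
A\cong\cosoc\,\pr_\Lambda\Ind T_p\boxtimes\Rc(A).
\end{equation}

In this paper we prove that conjecture and extend the construction to all affine
types, all levels, and all crystals $\B=B^{r_1,1}\otimes\dots\otimes B^{r_m,1}$.
Theorems \ref{thm-exist} and \ref{thm-action} treat every component of
$\B\otimes B(\mu)$, using a KLR algebra with one extra ``framing'' strand.
Theorem \ref{thm-unframed} removes the frame and proves \eqref{eq-conj} when the
highest node of the component comes from an extremal or a subextremal node of
$\B$ (Definition \ref{def-key}). This covers every component, at every level, for
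the crystals of \cite{KV} and for the minuscule crystals. It also covers the basic
representation of type $E_8^{(1)}$. The proofs use no case analysis. They work
over any field, and for extremal weight crystals in any symmetrizable type.

One would most like the theorems of \cite{KV} to hold for every perfect crystal in
\eqref{eq-perfect}. Section \ref{sec-counter} shows that this is false. Without
the frame, compatibility with the crystal operators already fails for a perfect
crystal of level $1$. For $B^{1,s}$ in type $A^{(1)}_\ell$ with $\ell,s\ge2$, the
second tensor factor of $A$ need not be obtainable from $A$ by any sequence of
operators $\te_j^\vee$. So the restriction to one column cannot be dropped. We do
not decide whether a bare surjection onto $A$, with no description by crystal
operators, exists for general $B^{r,s}$.

Our extra strand is Webster's red strand \cite{Web}, regarded as a new Dynkin node
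in the manner of Crawley-Boevey \cite{CB}. Proposition \ref{prop-framed} is a
version of the theorem of Losev and Webster \cite{LW} on crystals of tensor
product categorifications, for which we give a short proof from \cite{LV}. Lee
\cite{Lee} has recently extended their theorem to tensor products of lowest and
highest weight crystals, and has categorified the extremal weight modules. Those
results concern Webster's algebras and the categorified quantum group, and we do
not use them. For the embedding $B(\lambda+\mu)\to B(\lambda)\otimes B(\mu)$ with
$\lambda$ dominant, Kim and Park \cite{KP} identified the cosocle of the induced
module in symmetric type and characteristic $0$, assuming that it is simple. The
case $\B=B(\lambda)$ of Theorem \ref{thm-unframed} needs none of these
assumptions.

\section{Background and notation}

\subsection{Cartan datum}

Fix a symmetrizable Cartan datum with finite index set $I$, simple roots
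$\alpha_i$, simple coroots $h_i$ and Weyl group $W$. We normalize so that
$(\alpha_i,\alpha_i)\in2\Z_{>0}$, and set $a_{ij}=\langle h_i,\alpha_j\rangle$ and
$Q^+=\bigoplus_i\Z_{\ge0}\alpha_i$. Weights of crystals are taken in
$P=\bigoplus_i\Z\Lambda_i$, so in affine type they are taken modulo $\delta$. Let
$P^+$ be the set of dominant weights, and write $\nu\le\nu'$ if $\nu'-\nu\in P^+$.

\subsection{Review of crystals}

We follow \cite{KV} in using the reverse Kashiwara convention:
\begin{align*}
\ep_i(b_1\otimes b_2)&=\max\{\ep_i(b_2),\ \ep_i(b_1)-\langle h_i,\wt b_2\rangle\},\\
\tf_i(b_1\otimes b_2)&=
\begin{cases}\tf_ib_1\otimes b_2&\text{if }\ep_i(b_1)\ge\ph_i(b_2),\\
b_1\otimes\tf_ib_2&\text{otherwise.}\end{cases}
\end{align*}
The operator $\te_i$ acts on $b_1$ if $\ep_i(b_1)>\ph_i(b_2)$, and on $b_2$
otherwise. Put $\ep(b)=\sum_i\ep_i(b)\Lambda_i$ and
$\ph(b)=\sum_i\ph_i(b)\Lambda_i$. A \emph{strict morphism} is a map that preserves
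$\wt,\ep_i,\ph_i$ and commutes with all $\te_i,\tf_i$.

For $\nu\in P$, let $B\sh\nu$ be the crystal $B$ with $\nu$ added to $\wt$ and
$\langle h_i,\nu\rangle$ added to $\ph_i$. Then
$(B_1\otimes B_2)\sh\nu=B_1\sh\nu\otimes B_2$. The elementary crystal
$B_j=\{b_j^m\mid m\in\Z\}$ has $\wt b_j^m=-m\alpha_j$, $\ep_j(b_j^m)=m$,
$\tf_jb_j^m=b_j^{m+1}$, and $\ep_i=-\infty$ for $i\neq j$.

\subsection{Extremal weight crystals and Kirillov-Reshetikhin crystals}

Let $u_+$ be the highest node of $B(\infty)$ and $u_-$ the lowest node of
$B(-\infty)$. For $\lambda\in P$, let $B_0(\lambda)$ be the connected component of
$u_\lambda=u_-\otimes u_+$ in
$\widetilde B(\lambda)=B(-\infty)\otimes B(\infty)\sh\lambda$. We use the following
results of Kashiwara \cite{K94}.
\begin{itemize}
\item[(E1)] In $\widetilde B(\lambda)$ the functions $\ep_i,\ph_i$ measure the
distances to the ends of the $i$-string. The group $W$ acts, with $s_i$ reversing
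each $i$-string.
\item[(E2)] Each node $wu_\lambda$ lies at an end of every string through it. There
is an isomorphism $B_0(w\lambda)\to B_0(\lambda)$ sending $u_{w\lambda}$ to
$wu_\lambda$.
\item[(E3)] If $\lambda\in P^+$, then $B_0(\lambda)\simeq B(\lambda)$.
\item[(E4)] Every component of $\widetilde B(\lambda)$ contains a $W$-orbit whose
nodes lie at an end of every string through them.
\end{itemize}

We say that a crystal $\B$ is \emph{of extremal type} if it is equipped with a
surjective strict morphism $\rho\colon B_0(\lambda)\to\B$ for some $\lambda$. In
affine type, the Kirillov-Reshetikhin crystal $B^{r,1}$ is the crystal of the
level zero fundamental module $W(\varpi_r)$. It is of extremal type with
$\lambda=\varpi_r$ \cite[\S5]{K02}. More generally
$B^{r_1,1}\otimes\dots\otimes B^{r_m,1}$ is of extremal type with
$\lambda=\varpi_{r_1}+\dots+\varpi_{r_m}$ \cite{K02,BN}.

\section{Key definitions: paths, extremal and subextremal nodes}

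For a word $p=(p(0),\dots,p(k-1))$ in $I$, write $|p|=k$ and
$\tf_p=\tf_{p(k-1)}\cdots\tf_{p(0)}$. We call $p$ a \emph{path from} the node $c$
if $\tf_pc\ne0$. Concatenation of words is denoted by $\star$.

\begin{definition}\label{def-key}
Let $\B$ be of extremal type. The nodes $\rho(wu_\lambda)$ are \emph{extremal}. A
node $c$ is \emph{subextremal} if, for some $i$, we have $\ph(c)=\Lambda_i$ and
$\tf_ic$ is extremal. The crystal $\B$ is \emph{small} if each of its nodes is
extremal or subextremal.
\end{definition}

By (E2), for any extremal node $c_0$ we may assume that $\lambda=\wt c_0$ and
$\rho(u_\lambda)=c_0$.

\begin{example}\label{ex-small}
\begin{enumerate}
\item The crystals $B^{1,1}$ drawn in \cite[\S2.3]{KV} are small. A node between
two arrows of the same color meets no other arrow. The remaining nodes form one
$W$-orbit and are extremal, so the nodes of the first kind are subextremal.
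\item If no string of $\B$ has more than one arrow, then every node is extremal.
These minuscule crystals include all $B^{r,1}$ in type $A$, the spin crystals, and
the crystals with $27$ and $56$ nodes in types $E_6^{(1)}$ and $E_7^{(1)}$.
\item In any type, the node $c=\tf_iu_{\alpha_i}=u_-\otimes\tf_iu_+$ of
$B_0(\alpha_i)$ is subextremal, with $\ep(c)=\ph(c)=\Lambda_i$. In type
$E_8^{(1)}$ the root $\alpha_0$ is conjugate to some $\varpi_r$, and $c$ gives the
component $B(\Lambda_0)$ of $B^{r,1}\otimes B(\Lambda_0)$.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem-reach}
In affine type, every node of $\B=B^{r_1,1}\otimes\dots\otimes B^{r_m,1}$ is the
end of a path from an extremal node.
\end{lemma}

\begin{proof}
Let $\sum_ia_i^\vee h_i$ be the canonical central element. Send the positive flow
$a_i^\vee\ph_i(b)\ep_i(b')$ along each arrow $b\xrightarrow{i}b'$. The net outflow
at $b$ is $\sum_ia_i^\vee(\ph_i(b)-\ep_i(b))$, which vanishes because $\B$ has
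level zero weights. The set of nodes reachable from an extremal node has no
outgoing arrow, so it has no incoming arrow. Since $\B$ is connected, this set is
all of $\B$.
\end{proof}

\section{The KLR algebra $R$ and some functors}

\subsection{The algebra $R(\nu)$}

Let $R=\bigoplus_{\nu\in Q^+}R(\nu)$ be the KLR algebra of \cite{KL1,KL2} over a
field, with generators $1_{\mathbf i},x_r,\psi_r$ as in \cite[\S4]{KV}. We need the
following relations. If $i_r\ne i_{r+1}$, then dots pass freely through
$\psi_r1_{\mathbf i}$, and
\[
\psi_r^21_{\mathbf i}=\begin{cases}1_{\mathbf i}&\text{if }a_{i_ri_{r+1}}=0,\\
\bigl(x_r^{-a_{i_ri_{r+1}}}+x_{r+1}^{-a_{i_{r+1}i_r}}\bigr)1_{\mathbf i}&\text{otherwise.}
\end{cases}
\]
The braid relation for $\psi_r,\psi_{r+1}$ holds on $1_{\mathbf i}$ unless
$i_r=i_{r+2}$. The basis theorem says that the elements
$\psi_wx_1^{m_1}x_2^{m_2}\cdots1_{\mathbf i}$ form a basis, for any choice of
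reduced expressions.

Modules are graded and finite dimensional, and we ignore grading shifts. Simple
modules are absolutely simple. For an $R(\nu)$-module $M$ we put $\wt M=-\nu$ and
let $|M|$ be the height of $\nu$. The \emph{words} of $M$ are the $\mathbf i$ with
$1_{\mathbf i}M\ne0$. We write $M\circ N=\Ind M\boxtimes N$. Its words are the
shuffles of words of $M$ with words of $N$. The unit module is $\one$, and
$L(i^m)$ is the simple $R(m\alpha_i)$-module.

For $\Lambda\in P^+$, let $\Rep^\Lambda$ be the category of modules killed by all
$x_1^{\langle h_{i_1},\Lambda\rangle}1_{\mathbf i}$. Let $\pr_\Lambda M$ be the
largest quotient of $M$ in $\Rep^\Lambda$.

\subsection{Crystal operators}

The functors $e_i$ and $e_i^\vee$ restrict to words that end, respectively begin,
with $i$, and forget that strand. For simple $M$, put
\[
\te_iM=\soc e_iM,\quad \tf_iM=\cosoc M\circ L(i),\quad
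\te^\vee_iM=\soc e^\vee_iM,\quad \tf^\vee_iM=\cosoc L(i)\circ M.
\]
Let $\ep_i(M)$ and $\ep_i^\vee(M)$ be the longest runs of $i$ at the end and at the
beginning of a word of $M$. For a word $p$ of length $k$, put
$\te^\vee_p=\te^\vee_{p(k-1)}\cdots\te^\vee_{p(0)}$. The following facts and their
mirror images are in \cite{KL1,KL2,LV}. Here $M$ is simple and $m=\ep_i^\vee(M)$.
\begin{itemize}
\item[(K1)] The restriction of $M$ to words beginning with $i^m$ is
$L(i^m)\boxtimes(\te_i^\vee)^mM$. We have $\ep_i^\vee(\te_i^\vee M)=m-1$ if $m>0$,
and all composition factors of $e_i^\vee M$ not isomorphic to $\te_i^\vee M$ have
$\ep_i^\vee<m-1$. The module $L(i^m)$ has dimension $m!$, and all Jordan blocks of
$x_1$ on it have size $m$.
\item[(K2)] The simple modules form the crystal $B(\infty)$. The map
$\Psi_i(M)=b_i^m\otimes(\te_i^\vee)^mM$ is Kashiwara's strict embedding
$B(\infty)\to B_i\otimes B(\infty)$.
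\item[(K3)] $M\in\Rep^\Lambda$ if and only if
$\ep_j^\vee(M)\le\langle h_j,\Lambda\rangle$ for all $j$. These simple modules form
the crystal $B(\Lambda)$. For such $M$, we have $\tf_jM\in\Rep^\Lambda$ if and only
if $\ph_j^\Lambda(M)>0$.
\end{itemize}
In (K3), and for any $\lambda\in P$, we write
$\ph_j^\lambda(M)=\ep_j(M)+\langle h_j,\lambda+\wt M\rangle$.

A sequence $j_1,j_2,\dots$ in $I$ is \emph{full} if each element of $I$ occurs
infinitely often. Given one, set $M_0=M$, $m_t=\ep^\vee_{j_t}(M_{t-1})$ and
$M_t=(\te_{j_t}^\vee)^{m_t}M_{t-1}$. Then $M_t=\one$ for large $t$, and the
\emph{string data} $(m_t)$ determine $M$. Put
$\bb_n(M)=b_{j_1}^{m_1}\otimes\dots\otimes b_{j_n}^{m_n}$. By (K2), the map
$M\mapsto\bb_n(M)\otimes M_n$ is a strict embedding. For large $n$, the final
factors of $\bb_n(M)$ have weight zero and include $b_i^0$, so
$\ep_i(\bb_n(M))\ge0=\ph_i(\one)$. Hence
\begin{equation}\label{eq-string}
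\ep_i(\bb_n(M))=\ep_i(M),\qquad \tf_i\bb_n(M)=\bb_n(\tf_iM)\qquad\text{for }n\gg0.
\end{equation}

\section{$\Rep^\mu$ and framed modules}\label{sec-framed}

Fix $\mu=\sum_i\mu_i\Lambda_i\in P^+$. Add a node $\bullet$ to $I$, with
$(\alpha_\bullet,\alpha_\bullet)=2$ and
$(\alpha_\bullet,\alpha_i)=-\mu_i(\alpha_i,\alpha_i)/2$. This gives a symmetrizable
Cartan datum with $\langle h_i,\alpha_\bullet\rangle=-\mu_i$. Let $\widehat R$ be
its KLR algebra.

For $\nu\in Q^+$, the dot on the single $\bullet$-strand is central in
$\widehat R(\nu+\alpha_\bullet)$. A module is \emph{framed} if this dot acts as
zero. Simple modules over these algebras are framed, since the dot has positive
degree. On a framed module, crossing $\bullet$ twice with an $i$-strand has the
same effect as putting $\mu_i$ dots on that strand. Let $\idem_k$ be the sum of the
idempotents whose words have exactly $k$ letters before $\bullet$.

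If $D\in\Rep^\mu$ is simple, then setting $\psi_1=0$ makes $L(\bullet)\boxtimes D$
a simple framed module $\lf D$. Indeed, the only relation to check is
$\psi_1^2=0$, and this is the cyclotomic condition. For the same reason, every
simple framed module whose words all begin with $\bullet$ has this form. In the
mirror image, a simple module $C$ with $\ep(C)\le\mu$ gives a framed module
$C^\bullet=C\boxtimes L(\bullet)$.

\subsection{Simple framed modules}

\begin{proposition}\label{prop-framed}
Let $T$ be a simple $R$-module and $D\in\Rep^\mu$ a simple module.
\begin{enumerate}
\item[(a)] $T\circ\lf D$ has simple cosocle $\M(T,D)$. On both of these modules,
$\idem_k$ has image $0$ for $k>|T|$ and image $T\boxtimes\lf D$ for $k=|T|$. Each
simple framed module is $\M(T,D)$ for exactly one pair $(T,D)$.
\item[(b)] For $j\in I$ we have $\ep_j^\vee(\M(T,D))=\ep_j^\vee(T)$ and
$\tf_j^\vee\M(T,D)\cong\M(\tf_j^\vee T,D)$.
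\item[(c)] For the operators indexed by $I$, the map $\M(T,D)\mapsto T\otimes D$ is
a crystal isomorphism onto $B(\infty)\otimes B(\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In a shuffle, every letter before $\bullet$ comes from $T$. This gives the
statement on $\idem_k(T\circ\lf D)$. The subspace $T\boxtimes\lf D$ is simple over
the parabolic subalgebra and generates the induced module. So every proper
submodule is killed by $\idem_{|T|}$. The cosocle is therefore simple, and it
determines $T$ and $D$.

Conversely, let $M$ be a simple framed module, and take $k$ maximal with
$\idem_kM\ne0$. The space $\idem_kM$ is stable under all the generators except
$\psi_k$, because $\psi_{k+1}$ kills it. A simple submodule for these generators
has the form $T\boxtimes\lf D$. Frobenius reciprocity gives $M\cong\M(T,D)$.

(b) Write $M=\M(T,D)$, $m=\ep_j^\vee(T)$ and $T_0=(\te_j^\vee)^mT$. Shuffles show
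that $\ep_j^\vee(M)\le m$. The restriction of $M$ contains
$L(j^m)\boxtimes T_0\boxtimes\lf D$, so equality holds. By (K1), the restriction of
$(\te_j^\vee)^mM$ contains $T_0\boxtimes\lf D$, and hence
$(\te_j^\vee)^mM\cong\M(T_0,D)$. Thus
$\M((\tf_j^\vee)^mT_0,D)\cong(\tf_j^\vee)^m\M(T_0,D)$ for every $m\ge0$.

(c) Apply (K2) to $\widehat R$. Since $\Psi_\bullet(\lf D)=b_\bullet^1\otimes D$,
for $i\in I$ we have
\[
\ep_i(\lf D)=\ep_i(D),\qquad \ph_i(\lf D)=\ph_i^\mu(D),\qquad
\tf_i(\lf D)=\lf{(\tf_iD)}\ \text{ if }\ph_i^\mu(D)>0.
\]
Now iterate the $\Psi_j$ along a full sequence in $I$. By (b), for large $n$ the
resulting strict embedding sends $\M(T,D)$ to $\bb_n(T)\otimes\lf D$. By
\eqref{eq-string}, $\ep_i$ and $\tf_i$ are computed on this node just as on
$T\otimes D$. Here $\tf_i$ acts on the second factor only when
$\ph_i^\mu(D)>\ep_i(T)\ge0$. A bijection that commutes with $\tf_i$ also commutes
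with $\te_i$.
\end{proof}

In the mirror image of (a) and (b), each simple framed module is uniquely
\[
\M'(C,A)=\cosoc C^\bullet\circ A,\qquad C,A\text{ simple},\quad\ep(C)\le\mu.
\]
On this module $\idem_k$ has image $0$ for $k<|C|$ and image
$C^\bullet\boxtimes A$ for $k=|C|$. Moreover $\ep_j(\M'(C,A))=\ep_j(A)$ and
$\tf_j\M'(C,A)\cong\M'(C,\tf_jA)$. Define
\begin{equation}\label{eq-theta}
\Theta_C(A)=T\otimes D\quad\text{if}\quad\M'(C,A)\cong\M(T,D).
\end{equation}
By (c), $\Theta_C$ is a strict embedding
$B(\infty)\sh{\mu+\wt C}\to B(\infty)\otimes B(\mu)$. It sends $\one$ to
$C\otimes\one$, and the images of the various $\Theta_C$ are the components of
$B(\infty)\otimes B(\mu)$.

\subsection{An algorithm for $\Theta_C$}

\begin{lemma}\label{lem-algorithm}
Fix a full sequence $(j_t)$, and let $(m_t)$ be the string data of $C$. Put
\[
\nu_t=\mu-\sum_{s>t}m_s\alpha_{j_s},\qquad N_t=\langle h_{j_t},\nu_t\rangle-m_t.
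\]
Starting from $A_0=A$, define
\[
k_t=\max\{0,\ \ep_{j_t}^\vee(A_{t-1})-N_t\},\qquad A_t=(\te_{j_t}^\vee)^{k_t}A_{t-1}.
\]
If $\Theta_C(A)=T\otimes D$, then $A_t\cong D$ for large $t$, and $T$ has string
data $(m_t+k_t)$.
\end{lemma}

\begin{proof}
Let $j\in I$, $\nu\in P$ and $m\in\Z$ satisfy $N=\langle h_j,\nu\rangle-m\ge0$.
Consider the map
\[
B_j\sh{\nu-m\alpha_j}\to B_j\otimes B_j\sh\nu,\qquad
b_j^e\mapsto b_j^{m+k}\otimes b_j^{e-k},\qquad k=\max\{0,e-N\}.
\]
The image of $b_j^e$ has $\ep_j=\max\{e-k,\,2e-k-N\}=e$, and $\tf_j$ acts on its
first factor exactly when $e\ge N$. So the map is strict. Tensor it with
$B(\infty)$ and use $\Psi_j$ on both sides. Since $e-k\ge0$ whenever $e\ge0$, we
obtain a strict morphism
\[
B(\infty)\sh{\nu-m\alpha_j}\to B_j\otimes B(\infty)\sh\nu,\qquad
X\mapsto b_j^{m+k}\otimes(\te_j^\vee)^kX,
\]
where $k=\max\{0,\ep_j^\vee(X)-N\}$.

The tensor product rule and \eqref{eq-string} give
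$\mu_{j_t}-N_t\le\ep_{j_t}(C)\le\mu_{j_t}$, so $N_t\ge0$. We may therefore compose
the morphisms above for $t=1,\dots,n$. For large $n$ we get a strict morphism
\[
B(\infty)\sh{\mu+\wt C}\to B_{j_1}\otimes\dots\otimes B_{j_n}\otimes B(\infty)\sh\mu
\]
which sends $\one$ to $\bb_n(C)\otimes\one$, and $A$ to
$b_{j_1}^{m_1+k_1}\otimes\dots\otimes b_{j_n}^{m_n+k_n}\otimes A_n$. Write
$A=\tf_{\mathbf i}\one$. By \eqref{eq-string}, for large $n$ the image of $A$ is
also $\tf_{\mathbf i}(\bb_n(C)\otimes\one)=\bb_n(T)\otimes D$.
\end{proof}

\subsection{The case $C=\one$}

For $0\le l\le|A|$, let
$z_l=\sum_{\mathbf i}x_1^{\mu_{i_1}}\cdots x_l^{\mu_{i_l}}1_{\mathbf i}$.

\begin{proposition}\label{prop-factor}
Let $A$ be any simple $R$-module. Write $\Theta_\one(A)=T\otimes D$ and $k=|T|$.
\begin{enumerate}
\item[(a)] $T\circ D$ has simple cosocle, isomorphic to $A$.
\item[(b)] $k$ is the largest $l$ with $z_lA\ne0$, and $z_kA\cong T\boxtimes D$.
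\item[(c)] Suppose $T_1\circ D_1\twoheadrightarrow A$ with $T_1$ and $D_1$ simple
and $D_1\in\Rep^\mu$. Then $|T_1|\ge k$, and equality forces $T_1\cong T$ and
$D_1\cong D$.
\item[(d)] If $\mathbf k$ is a word with $\te^\vee_{\mathbf k}T\cong\one$, then
$\te^\vee_{\mathbf k}A\cong D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M=\M'(\one,A)=\M(T,D)$. For a framed module $X$, the space
$\idem_0X=e_\bullet^\vee X$ is an $R$-module. By the basis theorem,
$\idem_0\widehat R\idem_0$ acts on it through $R$. We have $\idem_0M\cong A$. Since
$e_\bullet^\vee T=0$, the Mackey filtration gives
$\idem_0(T\circ\lf D)\cong T\circ D$.

(a) Let $X=T\circ\lf D$, and let $Y$ be a proper $R$-submodule of $\idem_0X$. Then
$\idem_0\widehat RY=Y$, so $\widehat RY$ is a proper submodule of $X$ and maps to
zero in $M$. Hence the kernel of $\idem_0X\twoheadrightarrow\idem_0M$ is the only
maximal submodule of $\idem_0X$.

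(b) Consider $d=\psi_l\cdots\psi_1\colon\idem_0M\to\idem_lM$ and
$u=\psi_1\cdots\psi_l\colon\idem_lM\to\idem_0M$. These maps commute with the
parabolic subalgebra that separates the first $l$ strands colored by $I$ from the
rest. They satisfy $ud=z_l$. The basis theorem gives
\[
\idem_l\widehat R\idem_0=d\,\idem_0\widehat R\idem_0,\qquad
\idem_0\widehat R\idem_l=\idem_0\widehat R\idem_0\,u.
\]
As $M$ is generated by $\idem_0M$, the first equality shows that $d$ is surjective.
If $uv=0$, the second shows that $\idem_0\widehat Rv=0$, so $v=0$ by simplicity of
$M$. Thus $z_lA\cong\idem_lM$, and Proposition \ref{prop-framed}(a) applies.

(c) Let $X=T_1\circ\lf{D_1}$. The functor $\idem_0$ is exact, and it sends each
$\M'(C,A_1)$ to $A_1$ if $C=\one$ and to $0$ otherwise. Since $A$ is a quotient of
$\idem_0X$, the module $M$ is a composition factor of $X$. So $T\boxtimes\lf D$ is
a subquotient of $\idem_kX$, and Proposition \ref{prop-framed}(a) applies again.

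(d) Suppose $\te_j^\vee T\ne0$, and use Lemma \ref{lem-algorithm} with $j_1=j$.
Then $k_1=\ep_j^\vee(T)>0$. Replacing $A$ by $\te_j^\vee A$ lowers $k_1$ by one and
does not change $A_1$. Hence $\Theta_\one(\te_j^\vee A)=\te_j^\vee T\otimes D$. Now
induct on $|T|$, noting that $D\cong A$ when $T=\one$.
\end{proof}

\section{The family of modules $T_p$}

For a word $p$, put $T_p=\tf_p\one$. For paths in $B^{1,1}$ these are the modules
$T_{p;k}$ of \cite[\S6]{KV}.

Let $\B$ be of extremal type and let $c_0=\rho(u_\lambda)$. By the tensor product
rule, $\tf_i(u_-\otimes T)$ equals $u_-\otimes\tf_iT$ if $\ph_i^\lambda(T)>0$, and
is zero otherwise. So for a path $p$ from $c_0$,
\begin{equation}\label{eq-Tp}
\tf_pc_0=\rho(u_-\otimes T_p),\qquad \ep(T_p)\le\ep(\tf_pc_0),
\end{equation}
and $p\star i$ is a path from $c_0$ if and only if $\ph_i^\lambda(T_p)>0$.

\begin{lemma}\label{lem-peel}
Let $c_1$ be an extremal node with $\ph_i(c_1)=0$, and let $p$ be a path from
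$c_1$. Then $\ep_i^\vee(T_p)=0$, and $T_{i^m\star p}\cong(\tf_i^\vee)^mT_p$ for
$0\le m\le\ep_i(c_1)$.
\end{lemma}

\begin{proof}
Both claims follow from $\Psi_i(T_{i^m\star p})=b_i^m\otimes T_p$, which we prove
by induction on $|p|$. It holds for the empty path. For $j\ne i$, the operator
$\tf_j$ acts on the second factor. If $p\star i$ is a path from $c_1$, then
$\ph_i^0(T_p)>-\langle h_i,\wt c_1\rangle=\ep_i(c_1)\ge m$. So $\tf_i$ also acts on
the second factor.
\end{proof}

\begin{corollary}\label{cor-small}
If $\B$ is small and $p$ is a path from any node $c$, then
$\te_p^\vee T_p\cong\one$.
\end{corollary}

\begin{proof}
Let $i=p(0)$ and $m=\ph_i(c)$. The node $c_1=\tf_i^mc$ is extremal. The nodes
strictly between $c$ and $c_1$ are not extremal, by (E2). They are therefore
subextremal, and only an $i$-arrow leaves them. So either $p$ is a power of $i$, or
$p=i^m\star p'$ for a path $p'$ from $c_1$. The first case is clear. In the second,
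use Lemma \ref{lem-peel} and induction.
\end{proof}

\section{Main theorems}

Throughout this section $\B$ is of extremal type and $\mu\in P^+$. We fix a node
$c\in\B$ with $\ep(c)\le\mu$, that is, a highest weight node $c\otimes\one$ of
$\B\otimes B(\mu)$. Put $\Lambda=\mu+\wt c\in P^+$.

We assume that $c$ is the end of a path $q$ from an extremal node $c_0$. By Lemma
\ref{lem-reach}, this is automatic for tensor products of crystals $B^{r,1}$. Set
$C=T_q$. Then $\ep(C)\le\mu$ by \eqref{eq-Tp}, so $C^\bullet$ is defined.

\subsection{Existence theorem}

Let $A\in\Rep^\Lambda$ be simple, and write $A=\tf_{\mathbf i}\one$. Apply
$\tf_{\mathbf i}$ to $c\otimes\one$. We call the subword $p$ of letters that act on
the first factor a \emph{path attached to} $A$.

\begin{theorem}\label{thm-exist}
Let $A\in\Rep^\Lambda$ be simple.
\begin{enumerate}
\item There is a unique pair of simple modules $T(A)$ and $\Rc(A)$, with
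$\Rc(A)\in\Rep^\mu$, such that
\[
\cosoc\,C^\bullet\circ A\ \cong\ \cosoc\,T(A)\circ\lf{\Rc(A)}.
\]
Any path $p$ attached to $A$ is a path from $c$ and satisfies
$T(A)\cong T_{q\star p}$. Its end $b(A)=\tf_pc$ depends only on $A$.
\item The map $A\mapsto b(A)\otimes\Rc(A)$ is an isomorphism from $B(\Lambda)$ onto
the component of $c\otimes\one$ in $\B\otimes B(\mu)$.
\item We have $\Rc(A)\cong\te^\vee_{\mathbf k}A$ for the word $\mathbf k$ produced
by Lemma \ref{lem-algorithm}. There is a surjection
$K\circ\Rc(A)\twoheadrightarrow A$ with $K\in\Rep^\Lambda$ simple.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq-theta}, the required pair is given by
$\Theta_C(A)=T(A)\otimes\Rc(A)$, and it is unique. Take $\lambda=\wt c_0$ and
$\rho(u_\lambda)=c_0$, so that $\Lambda=\lambda+\mu+\wt C$. Shift $\Theta_C$ by
$\lambda$ and tensor it on the left with $B(-\infty)$. This gives a strict
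embedding
\[
\widetilde B(\Lambda)\to\widetilde B(\lambda)\otimes B(\mu),\qquad
u_-\otimes A\mapsto(u_-\otimes T(A))\otimes\Rc(A).
\]
By (E3) and (K3), the nodes $u_-\otimes A$ with $A\in\Rep^\Lambda$ form the
component $B_0(\Lambda)\simeq B(\Lambda)$. Its highest node goes to
$(u_-\otimes C)\otimes\one$, so its image lies in $B_0(\lambda)\otimes B(\mu)$.
Composing with $\rho\otimes\mathrm{id}$ gives a strict morphism
$B(\Lambda)\to\B\otimes B(\mu)$ that sends $\one$ to $c\otimes\one$.

This morphism is injective. Indeed, suppose two nodes have the same image. A
sequence of operators $\te_i$ taking the first to $\one$ takes the second to a
highest weight node, which must also be $\one$.

Since $\rho$ is strict, the same letters of $\mathbf i$ act on the first factor in
$B_0(\lambda)\otimes B(\mu)$ and in $\B\otimes B(\mu)$. Hence
$u_-\otimes T(A)=\tf_p(u_-\otimes C)$. So $T(A)\cong T_{q\star p}$, and
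$\tf_pc=\rho(u_-\otimes T(A))$. This proves parts 1 and 2.

Lemma \ref{lem-algorithm} gives $\Rc(A)\cong\te^\vee_{\mathbf k}A$. Therefore $A$
is a quotient of $L(\mathbf k(0))\circ L(\mathbf k(1))\circ\dots\circ\Rc(A)$. By
exactness of induction, it is a quotient of $K\circ\Rc(A)$ for some simple $K$.
Since $K\boxtimes\Rc(A)$ embeds in the restriction of $A$, we have
$K\in\Rep^\Lambda$.
\end{proof}

\begin{remark}
For $\B=B^{r_1,1}\otimes\dots\otimes B^{r_m,1}$ and $\mu\ne0$, the theorem accounts
for all of $\B\otimes B(\mu)$. Indeed, the embeddings $\Theta_C$ decompose
$\widetilde B(\lambda)\otimes B(\mu)$ into crystals $\widetilde B(\nu)$ with $\nu$
of positive level. A weight of positive level is conjugate to a dominant one, so by
(E4) each component has a highest weight node. The same then holds in
$\B\otimes B(\mu)$.
\end{remark}

\subsection{Removing the frame}

By part 2 of Theorem \ref{thm-exist}, $b(A)$ and $\Rc(A)$ do not depend on $q$. The
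paths attached to $A$ do not depend on $q$ either.

\begin{theorem}\label{thm-unframed}
Suppose that $c$ is extremal or subextremal. Let $A\in\Rep^\Lambda$ be simple, and
let $p$ be a path attached to $A$. Then $T_p$ depends only on $A$, and
\begin{equation}\label{eq-main}
A\cong\cosoc\,\pr_\Lambda\bigl(T_p\circ\Rc(A)\bigr).
\end{equation}
If $c$ is extremal, then $\pr_\Lambda$ can be omitted. Furthermore
$\Rc(A)\cong\te^\vee_{\mathbf k}A$ for every word $\mathbf k$ with
$\te^\vee_{\mathbf k}T_p\cong\one$. If $\B$ is small, we can take $\mathbf k=p$.
\end{theorem}

\begin{proof}
The last sentence is Corollary \ref{cor-small}. If $c$ is extremal, take $q$ empty.
Then $C=\one$ and $T(A)\cong T_p$, and Proposition \ref{prop-factor} gives the
result.

Now let $c$ be subextremal, with $\ph(c)=\Lambda_i$. Put $a=\ep_i(c)$ and
$c_1=\tf_ic$. The node $c_0=\te_i^ac=s_ic_1$ is extremal, so we take $q=i^a$ and
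$C=L(i^a)$. Write $D=\Rc(A)$, and note that
\[
n:=\langle h_i,\Lambda\rangle=\mu_i-a+1,\qquad
\langle h_j,\Lambda\rangle\le\mu_j\quad\text{for }j\ne i.
\]
If $p$ is empty, then $D\cong A$ and there is nothing to prove. Otherwise
$p=i\star p'$ for a path $p'$ from $c_1$. Put $T'=T_{p'}$. By Lemma
\ref{lem-peel},
\[
\ep_i^\vee(T')=0,\qquad T_p\cong\tf_i^\vee T',\qquad T(A)\cong(\tf_i^\vee)^{a+1}T'.
\]
In particular $T_p$ depends only on $A$.

\emph{Step 1: reduction to $C=\one$.} Apply Lemma \ref{lem-algorithm} with $j_1=i$.
The string data of $C$ are $(a,0,0,\dots)$. So $N_1=n-1$, and $N_t=\mu_{j_t}$ for
$t\ge2$. Since $\ep_i^\vee(T(A))=a+1$, we have $k_1=1$, and thus
$\ep_i^\vee(A)=n$. The steps with $t\ge2$ are those of the algorithm for
$\Theta_\one$, applied to $A'=\te_i^\vee A$. Hence
\begin{equation}\label{eq-Aprime}
\Theta_\one(A')=T'\otimes D.
\end{equation}

\emph{Step 2: the surjection.} Let $l=|T'|$. The restriction of $A$ contains
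$L(i)\boxtimes A'$. By Proposition \ref{prop-factor}(b) it therefore contains
\[
V=L(i)\boxtimes z_lA'\cong L(i)\boxtimes T'\boxtimes D.
\]
Suppose $l>0$, and let $v\in1_{\mathbf j}V$. The word $\mathbf j$ begins with $i,j$
for some $j\ne i$, because $\ep_i^\vee(T')=0$. By the definition of $z_l$, we have
$v=x_2^{\mu_j}w$ for some $w\in1_{\mathbf j}A$. Since $A\in\Rep^\Lambda$ and
$\mu_j\ge\langle h_j,\Lambda\rangle$,
\[
\psi_1v=x_1^{\mu_j}\psi_1w=0.
\]
So, for every $l\ge0$, the space $V$ is a module for the parabolic subalgebra that
separates the first $l+1$ strands from the rest. It is simple, of the form
$K\boxtimes D$, where $K$ equals $L(i)\boxtimes T'$ as a space. Thus
$K\cong\tf_i^\vee T'\cong T_p$, and Frobenius reciprocity gives
$T_p\circ D\twoheadrightarrow A$.

We have also shown that every word of $T_p$ begins with $i$. The claim about
$\mathbf k$ now follows from \eqref{eq-Aprime} and Proposition
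\ref{prop-factor}(d).

\emph{Step 3: the cosocle.} Let $X\in\Rep^\Lambda$ be simple, and let $Y$ be the
kernel of $x_1$ on $e_i^\vee X$. Then
\[
\HOM(T_p\circ D,X)\subseteq\HOM(L(i)\circ T'\circ D,X)\cong\HOM(T'\circ D,Y).
\]
By Proposition \ref{prop-factor}(a), $T'\circ D$ has simple cosocle $A'$. So the
last space has dimension at most the multiplicity $[Y:A']$.

We have $\ep_i^\vee(A')=n-1$ and $\ep_i^\vee(X)\le n$. By (K1), the module $A'$ can
occur in $e_i^\vee X$ only if $A'\cong\te_i^\vee X$, that is, only if $X\cong A$.
Let $X=A$ and $A''=(\te_i^\vee)^nA$. The part of $Y$ on words of $A$ beginning with
$i^n$ is $\ker(x_1|_{L(i^n)})\boxtimes A''$. By (K1) its dimension is
$(n-1)!\dim A''$. This is also the dimension of the part of $A'$ on words beginning
with $i^{n-1}$. Hence $[Y:A']\le1$. Together with Step 2, this proves
\eqref{eq-main}.
\end{proof}

\begin{corollary}
Conjecture 7.2 of \cite{KV} holds. That is, the modules constructed in
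\cite[Theorem 7.1]{KV} satisfy \eqref{eq-conj}.
\end{corollary}

\begin{proof}
The cyclotomic paths of tail weight $(\Lambda_j,\Lambda_i)$ in \cite{KV} are the
nonempty paths in $B^{1,1}$ from a node $c$ with $\ep(c)=\Lambda_j$ and
$\ph(c)=\Lambda_i$. Such a node is subextremal by Example \ref{ex-small}. Given a
simple $A\ne\one$ in $\Rep^{\Lambda_i}$, their theorem takes a shortest such path
$p_1$ for which $D_1=\te^\vee_{p_1}A$ is a simple module in $\Rep^{\Lambda_j}$. It
provides a surjection $T_{p_1}\circ D_1\twoheadrightarrow A$.

Take $\mu=\Lambda_j$, and use the notation of the proof of Theorem
\ref{thm-unframed}. The path $p$ is nonempty, since $\ep(c)=\mu$ forces the first
letter to act on $c$. As $B^{1,1}$ is small, $\te_p^\vee A\cong D$, so
$|p_1|\le|p|$.

Write $T_{p_1}=\tf_i^\vee T_1'$ by Lemma \ref{lem-peel}. Since $\ep_i^\vee(A)=1$, we
have $e_i^\vee A\cong A'$. So the restriction of $A'$ contains
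$T_1'\boxtimes D_1$. Now \eqref{eq-Aprime} and Proposition \ref{prop-factor}(c)
force $T_1'\cong T'$ and $D_1\cong D$. Hence $T_{p_1}\cong T_p$, and
\eqref{eq-main} is \eqref{eq-conj}.
\end{proof}

Theorem \ref{thm-unframed} also covers the ``forbidden'' indices of \cite{KV}, and
summands such as $B(2\Lambda_0)\subset B^{1,1}\otimes B(\Lambda_1)$ in type
$A^{(2)}_{2\ell}$.

\subsection{The action of the crystal operators}

\begin{theorem}\label{thm-action}
Let $A\in\Rep^\Lambda$ be simple, and write $T=T(A)$, $D=\Rc(A)$ and $b=b(A)$. If
$\tf_jA\in\Rep^\Lambda$, then
\[
\bigl(T(\tf_jA),\Rc(\tf_jA)\bigr)=
\begin{cases}(\tf_jT,\ D)&\text{if }\ep_j(b)\ge\ph_j^\mu(D),\\
(T,\ \tf_jD)&\text{otherwise.}\end{cases}
\]
If $\te_jA\ne0$, then
\[
\bigl(T(\te_jA),\Rc(\te_jA)\bigr)=
\begin{cases}(\te_jT,\ D)&\text{if }\ep_j(b)>\ph_j^\mu(D),\\
(T,\ \te_jD)&\text{otherwise.}\end{cases}
\]
When $c$ is extremal or subextremal, the same formulas hold with the module $T_p$
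of Theorem \ref{thm-unframed} in place of $T(A)$. In that case $\tf_jA$ is
$\cosoc\pr_\Lambda(\tf_jT_p\circ D)$ or $\cosoc\pr_\Lambda(T_p\circ\tf_jD)$
according to the first rule, and similarly for $\te_jA$.
\end{theorem}

\begin{proof}
Let $p$ be a path attached to $A$. Append $j$ to the word that gives $A$. By part 2
of Theorem \ref{thm-exist}, the resulting path attached to $\tf_jA$ is $p\star j$
if $\ep_j(b)\ge\ph_j^\mu(D)$, and is $p$ otherwise. The formulas for $\tf_j$ follow
from Theorems \ref{thm-exist} and \ref{thm-unframed}. Applying them to $\te_jA$
gives the formulas for $\te_j$.
\end{proof}

\section{Perfect crystals for which the construction fails}\label{sec-counter}

\subsection{The frame is needed in general}

In type $A_2^{(1)}$, label the nodes of $B^{1,1}$ so that $\tf_i[i]=[i+1]$. The
crystal $\B=B^{1,1}\otimes B^{1,1}$ is perfect of level $1$. We abbreviate
$[i]\otimes[j]$ to $[ij]$. The node $c=[02]$ gives
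$B(\Lambda_0)\simeq\B\otimes B(\Lambda_1)$, and the tensor product rule yields
\begin{multline*}
[02]\otimes\one\xrightarrow{0}[12]\otimes\one\xrightarrow{2}[10]\otimes\one
\xrightarrow{1}[10]\otimes L(1)\\
\xrightarrow{1}[20]\otimes L(1)\xrightarrow{2}[00]\otimes L(1).
\end{multline*}
Let $A=\tf_1^2\tf_2\tf_0\one$. Then $\Rc(A)=\Rc(\tf_2A)=L(1)$. The only simple $T$
with $T\circ L(1)\twoheadrightarrow A$ is $T=\te_1A$. It corresponds to the node
$[10]\otimes L(1)$, which has $\ph_2=0$. So $\tf_2T\notin\Rep^{\Lambda_0}$, and
$\tf_2T\circ L(1)$ cannot surject onto $\tf_2A$. Thus no choice of simple first
factors makes the unframed part of Theorem \ref{thm-action} true for this node $c$.

\subsection{The crystals $B^{1,s}$}

Now take type $A_\ell^{(1)}$ with $\ell\ge2$, and $I=\Z/(\ell+1)$. The symmetry
$i\mapsto-i$ exchanges $B^{1,s}$ and $B^{\ell,s}$, and we work with the latter. Its
nodes are the vectors $y\in\Z_{\ge0}^I$ with sum $s$. We have $\ph_i(y)=y_i$ and
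$\ep_i(y)=y_{i-1}$, and $\tf_i$ moves one unit from $y_i$ to $y_{i-1}$. This
crystal is perfect of level $s$ \cite{KMN}. The node $c$ with $c_0=s$ gives
\begin{equation}\label{eq-level-s}
B(s\Lambda_0)\simeq B^{\ell,s}\otimes B(s\Lambda_1).
\end{equation}

\begin{theorem}\label{thm-counter}
For $\ell,s\ge2$ there is a simple $A\in\Rep^{s\Lambda_0}$ whose image $b\otimes D$
under \eqref{eq-level-s} satisfies $D\not\cong\te^\vee_{\mathbf k}A$ for every word
$\mathbf k$.
\end{theorem}

We use the multisegment model of $B(\infty)$. A \emph{segment} is a nonempty word
$(a,a+1,\dots,e)$. A multiset of segments is \emph{aperiodic} if, for each length,
some residue does not begin a segment of that length. The aperiodic multisegments
label $B(\infty)$, and the operators are as follows (\cite{LTV} and
\cite[\S\S2.2, 4]{JL}).
\begin{itemize}
\item Among the segments of length at least $l$, let $S_{l,i}$ be the number ending
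in $i$ minus the number ending in $i-1$. Then $\ep_i=\max_{l\ge1}S_{l,i}$. Let $l$
be the least value attaining this maximum. If $l=1$, then $\tf_i$ adds the segment
$(i)$. Otherwise it appends $i$ to a segment of length $l-1$ ending in $i-1$.
\item Among the segments of length at least $l$, let $S^\vee_{l,i}$ be the number
beginning with $i$ minus the number beginning with $i+1$. Then
$\ep_i^\vee=\max_{l\ge1}S^\vee_{l,i}$. If this is positive, let $l$ be the greatest
value attaining it. Then $\te_i^\vee$ deletes the first letter of a segment of
length $l$ beginning with $i$.
\end{itemize}
Let $A^-$ be obtained from $A$ by deleting the first letter of every segment. The
next lemma is essentially contained in \cite{JMMO,AJL}. We include its short proof.

\begin{lemma}\label{lem-minus}
The isomorphism \eqref{eq-level-s} sends $A$ to $b\otimes A^-$. Here
$b_i=c_i+\beta_{i+1}-\beta_i$, where $\beta_i$ is the number of segments of $A$
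beginning with $i$.
\end{lemma}

\begin{proof}
This holds for $A=\one$. Assume it for $A$, and let $\tf_iA\in\Rep^{s\Lambda_0}$.
Put $\mu=s\Lambda_1$. The segment from $a$ to $e$ has weight
$\Lambda_{a-1}-\Lambda_a+\Lambda_{e+1}-\Lambda_e$. Summing over the segments of
$A^-$ gives
\[
-\langle h_i,\wt A^-\rangle=\beta_{i-1}-\beta_i+S_{1,i}(A).
\]
Since $\ep_i(b)=\mu_i+\beta_i-\beta_{i-1}$, it follows that
\[
S_{1,i}(A)-\ep_i(A^-)=\ep_i(b)-\ph_i^\mu(A^-).
\]
Also $S_{l,i}(A)=S_{l-1,i}(A^-)$ for $l\ge2$. So if $\ep_i(b)\ge\ph_i^\mu(A^-)$,
then $\tf_i$ adds the segment $(i)$ to $A$. This fixes $A^-$ and replaces $b$ by
$\tf_ib$. Otherwise $\tf_i$ fixes every $\beta_j$, and $(\tf_iA)^-=\tf_i(A^-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Let $N=\ell+3$. Let $A$ have $N$ segments, where segment $t$ has length
$2N(N+1-t)$ and first letter $w_t$, with
\[
(w_1,\dots,w_N)=(0,\ \ell,\ \ell-1,\ \dots,\ 1,\ 0,\ 0).
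\]
As long as at most $N$ letters have been deleted, the lengths stay positive and
strictly decreasing. In this range the rule above reads as follows. Put
\[
H_j(t)=\#\{u\le t\mid w_u=j\}-\#\{u\le t\mid w_u=j+1\},\qquad0\le t\le N,
\]
where the $w_u$ are the current first letters. Then $\ep_j^\vee=\max_tH_j(t)$. The
operator $\te_j^\vee$ shortens segment $t$, for the first $t$ attaining this
maximum, and changes $w_t$ from $j$ to $j+1$. In particular
$\ep_j^\vee(A)=2\delta_{j,0}$, so $A\in\Rep^{s\Lambda_0}$.

Suppose that $A^-=\te^\vee_{\mathbf k}A$. Then $|\mathbf k|=N$, and comparing
lengths shows that each segment is shortened exactly once. Segment $t$ cannot be
shortened while $w_{t-1}=w_t+1$, because then $H_j(t)=H_j(t-2)$ for $j=w_t$. So
segments $1,2,\dots,\ell+2$ are shortened in this order.

Consider the moment when segment $1$ is shortened. If segment $N$ were still
intact, we would have $H_0(N)=2>H_0(1)$, which is impossible. So segment $N$ has
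already been shortened, and $w_N=1$ from then on.

Now consider the moment when segment $\ell+1$ is shortened, necessarily by
$\te_1^\vee$. We have $(w_{\ell+1},w_{\ell+2},w_N)=(1,0,1)$. As $\ell\ge2$, the
residue $0$ is neither $1$ nor $2$. Hence $H_1(N)=H_1(\ell+1)+1$, and the maximum
of $H_1$ is not attained at $\ell+1$. This is a contradiction, and Lemma
\ref{lem-minus} completes the proof.
\end{proof}

Comparing this with part 3 of Theorem \ref{thm-exist}, we see that in type
$A_\ell^{(1)}$, $\ell\ge2$, the second tensor factor for $B^{1,s}$ can always be
reached by the operators $\te_j^\vee$ if and only if $s=1$.

\begin{thebibliography}{99}

\bibitem{AJL} S.~Ariki, N.~Jacon and C.~Lecouvey, \emph{The modular branching rule
for affine Hecke algebras of type $A$}, Adv. Math. \textbf{228} (2011).

\bibitem{BN} J.~Beck and H.~Nakajima, \emph{Crystal bases and two-sided cells of
quantum affine algebras}, Duke Math. J. \textbf{123} (2004).

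\bibitem{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for
representations of quivers}, Compositio Math. \textbf{126} (2001).

\bibitem{JL} N.~Jacon and C.~Lecouvey, \emph{Kashiwara and Zelevinsky involutions
in affine type $A$}, Pacific J. Math. \textbf{243} (2009); arXiv:0901.0443.

\bibitem{JMMO} M.~Jimbo, K.~C.~Misra, T.~Miwa and M.~Okado, \emph{Combinatorics of
representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$}, Comm. Math. Phys.
\textbf{136} (1991).

\bibitem{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight
modules via Khovanov-Lauda-Rouquier algebras}, Invent. Math. \textbf{190} (2012).

\bibitem{KMN} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima and
A.~Nakayashiki, \emph{Perfect crystals of quantum affine Lie algebras}, Duke Math.
J. \textbf{68} (1992).

\bibitem{K94} M.~Kashiwara, \emph{Crystal bases of modified quantized enveloping
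algebra}, Duke Math. J. \textbf{73} (1994).

\bibitem{K02} M.~Kashiwara, \emph{On level-zero representations of quantized affine
algebras}, Duke Math. J. \textbf{112} (2002).

\bibitem{KL1} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory \textbf{13} (2009).

\bibitem{KL2} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to
categorification of quantum groups II}, Trans. Amer. Math. Soc. \textbf{363}
(2011).

\bibitem{KP} M.~Kim and E.~Park, \emph{A remark on convolution products for quiver
Hecke algebras}, arXiv:1804.11056.

\bibitem{KV} H.~Kvinge and M.~Vazirani, \emph{Categorifying the tensor product of
the Kirillov-Reshetikhin crystal $B^{1,1}$ and a fundamental crystal},
arXiv:1508.04182. Our numbering refers to the version of August 2015.

\bibitem{LV} A.~Lauda and M.~Vazirani, \emph{Crystals from categorified quantum
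groups}, Adv. Math. \textbf{228} (2011).

\bibitem{LTV} B.~Leclerc, J.-Y.~Thibon and E.~Vasserot, \emph{Zelevinsky's
involution at roots of unity}, J. Reine Angew. Math. \textbf{513} (1999).

\bibitem{Lee} S.-H.~Lee, \emph{The crystal of the categorified quantum group},
arXiv:2609.30073.

\bibitem{LW} I.~Losev and B.~Webster, \emph{On uniqueness of tensor products of
irreducible categorifications}, Selecta Math. \textbf{21} (2015).

\bibitem{Vaz} M.~Vazirani, \emph{Categorifying the tensor product of a level $1$
highest weight and perfect crystal in type $A$}, arXiv:1508.03802.

\bibitem{Web} B.~Webster, \emph{Knot invariants and higher representation theory},
Mem. Amer. Math. Soc. \textbf{250} (2017).

\end{thebibliography}

\end{document}
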